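# Analytic Two-Loop Jet Functions for Projected Three-Point Energy Correlators at NNLL

Claude

*Autonomous unpublished manuscript*

**Abstract.** The NNLL resummation of the projected three-point energy correlator (E3C) depends on two-loop jet constants that have been available only numerically. We calculate them analytically for quark and gluon jets, in all color structures. Energy conservation relates them to known two-point quantities and one four-dimensional integral of the $1\to3$ splitting functions. We evaluate this integral by writing the logarithm of the largest angle as an average of logarithms of linear forms. The formulas reproduce every digit of the published constants. The same calculation gives the two-loop jet functions of the E3C measured from a special particle, and so raises its collinear resummation from NLL to NNLL.

## 1 Introduction

Projected energy correlators record the energy in $N$ detectors as a function of one angular size [1]. Their small-angle scaling follows from DGLAP evolution, and CMS has used the ratio of the E3C to the two-point correlator (EEC) to measure $\alpha_s$ [2]. At NNLL, the only ingredient that needs a new two-loop calculation for each observable is a pair of jet constants.

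For the EEC these constants are known in closed form [3]. For the E3C they were obtained by Chen, Gao, Li, Xu, Zhang and Zhu [4], who computed the contact terms analytically and integrated numerically over the shape of the three-particle configuration. Lee, Li, Xu and Zhang extended this semi-analytic calculation to $N=4,5,6$ [5], and NNLL predictions now exist for hadron collisions [6]. To our knowledge, the shape integral has not been evaluated analytically in QCD for any $N\ge3$.

A second projection, $R_1$, measures the largest distance from one special particle and is much cheaper to evaluate on data [7]. It obeys the same factorization theorem and agrees with the usual projection through NLL [7]. Its back-to-back limit and power corrections were studied in [8], but we know of no calculation of its two-loop collinear jet function.

In this paper we obtain exact two-loop constants for both projections at $N=3$. The calculation builds on three earlier ideas:

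- Energy integrals can be treated as Feynman parameter integrals [9].
- The difference from a known observable can be computed in four dimensions [10].
- Jensen's formula connects maxima to log-sine integrals, as in the theory of Mahler measures [11].

Section 2 contains the two-loop calculation, with the result in Table 3. Section 3 gives the NNLL prediction for the $R_1$ projection. The appendices evaluate the required Mellin integrals.

## 2 Resummation formalism

### 2.1 Factorization theorem

Let $x_{ij}=(1-\cos\theta_{ij})/2$. The two cumulants, normalized to the Born cross section, weight each ordered triple of particles by $E_iE_jE_k/Q^3$ times

$$
L:\ \theta(x_L-\max\{x_{ij},x_{ik},x_{jk}\}),\qquad R_1:\ \theta(x_L-\max\{x_{ik},x_{jk}\}).
$$

For $x_L\to0$ both factorize [1,3,7]:

$$
\Sigma(x_L)=\int_0^1dx\,x^3\,\vec J\Big(\ln\frac{x_Lx^2Q^2}{\mu^2}\Big)\cdot\vec H\Big(x,\ln\frac{Q^2}{\mu^2}\Big).\tag{1}
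$$

The hard function obeys timelike DGLAP evolution. With $a=\alpha_s/4\pi$ and the normalization of [4],

$$
\vec J(L)=\tfrac18\big[1+a(\vec l_1L+\vec j_1)\big]+a^2\big(\vec j_2+\text{logarithms}\big)+\dots
$$

The logarithms are fixed by RG invariance. Our goal is the $\overline{\rm MS}$ constant $\vec j_2$.

### 2.2 Known ingredients

Write $T_f=T_Fn_f$. The two-loop EEC constants, for jet functions equal to one at tree level, are [3]

$$
\begin{aligned}
j^q_{\rm EEC}={}&C_F^2\big(152\zeta_4-478\zeta_3-106\zeta_2+\tfrac{3498505}{5184}\big)+C_FT_f\big(\tfrac{18}5\zeta_2+\tfrac{703847}{12000}\big)\\
&+C_FC_A\big(-76\zeta_4+280\zeta_3+\tfrac{1063}{15}\zeta_2-\tfrac{164883727}{324000}\big),\\
j^g_{\rm EEC}={}&C_A^2\big(76\zeta_4-\tfrac{1054}5\zeta_3-\tfrac{2159}{75}\zeta_2+\tfrac{133639871}{810000}\big)+C_AT_f\big(\tfrac{88}5\zeta_3-\tfrac{254}{25}\zeta_2+\tfrac{68111303}{810000}\big)\\
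&+C_FT_f\big(8\zeta_3+\tfrac{28}5\zeta_2-\tfrac{1528667}{54000}\big)+T_f^2\big(\tfrac{9376}{1125}-\tfrac{32}{15}\zeta_2\big).
\end{aligned}
$$

They were obtained from a sum rule, with the bulk integrals reconstructed by PSLQ. We take them as input.

Let $F$ be the bare two-loop contribution from three distinct particles, and let $[\,\cdot\,]_0$ denote the $\epsilon^0$ term at $\mu^2=x_LQ^2$. Matching eq. (1) to the fixed-order result of [4] gives

$$
j_2=C+[F]_0,\qquad C=\tfrac12r-\tfrac1{16}\big(h_2^q+h_2^g+\vec j_1\cdot\vec h_1+2\,\vec l_1\cdot\dot{\vec h}_1\big).\tag{2}
$$

Here $r$ is the finite part at $\mu=Q$ of the contact coefficient $r_{q,g}$ in App. D of [4]. The $h$'s are the hard moments in its App. A. The resulting $C$ is listed in Table 1. It is the same for both projections, since they differ only on three distinct particles.

### 2.3 Two-loop calculation

#### 2.3.1 Reduction to four dimensions

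Let $\omega_i$ be the energy fractions and $z_i\in\mathbb C$ the directions, so that $x_{ij}=|z_i-z_j|^2/4$. Set $s_{ij}=\omega_i\omega_j|z_i-z_j|^2$ and $s=\sum_{i<j}s_{ij}$.

The $1\to3$ splitting probability is $4a^2(ds/s)\,d^2\omega\,d\Pi\,\mathcal P$. Here $\mathcal P$ is the sum of the spin-averaged splitting functions [12], including symmetry factors. The normalized measure $d\Pi$ on shapes is invariant under linear maps that preserve $s$. We define the shape measure

$$
d\Omega=\omega_1\omega_2\omega_3\,\mathcal P\,d^2\omega\,d\Pi .
$$

Define $\bar F$ by replacing the measurement in $F$ with $\frac13\sum_{i<j}\theta(x_L-x_{ij})$. The E3C weight of a pair is $3\omega_i\omega_j(\omega_i+\omega_j)$. This equals $3\omega_i\omega_j$ in a two-particle state and $3\omega_i\omega_j-3\omega_1\omega_2\omega_3$ in a three-particle state. Self-correlations are scaleless. The loop corrections to the bare jet functions therefore satisfy

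$$
J^{(1)}=\tfrac3{16}J^{(1)}_{\rm EEC},\qquad J^{(2)}=\tfrac3{16}J^{(2)}_{\rm EEC}+F-\tfrac32\bar F.\tag{3}
$$

To renormalize eq. (3), let $P(y,\epsilon)$ be the $d$-dimensional one-loop splitting matrix and $c_\epsilon=e^{\epsilon\gamma_E}/\Gamma(1-\epsilon)$. With $\bar y=1-y$, define

$$
b_j=c_\epsilon\sum_k\int_0^1\! dy\,P_{kj}(y,\epsilon)(y\bar y)^{1-2\epsilon},\quad
\Delta=\int_0^1\! dy\,P(y,0)\,y^{2-2\epsilon}\bar y,\quad
\tilde\Delta=c_\epsilon\int_0^1\! dy\,P(y,\epsilon)\,y^{2-4\epsilon}\bar y^{1-2\epsilon}.
$$

Then $J^{(1)}_{\rm EEC}=-b/\epsilon$. For the $N$-point correlator, the one-loop bare term is multiplied by the counterterm $[\gamma^{(0)}(N-2\epsilon)-\beta_0]/\epsilon$, where $\gamma(N)=-\int y^NP$. The other counterterms are pure poles. The $\beta_0$ terms cancel between the two correlators, and $\gamma^{(0)}(3-2\epsilon)-\gamma^{(0)}(2-2\epsilon)=\Delta$. Hence

$$
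j_2=\tfrac3{16}j_{\rm EEC}+\big[F-\tfrac32\bar F-\tfrac3{16}\,b\cdot\Delta/\epsilon^2\big]_0.\tag{4}
$$

Next consider $F-\bar F$ for the $L$ projection. Integrating over the overall size gives

$$
F-\bar F=-\frac1{2\epsilon}\int d\Omega_\epsilon\sum_{i<j}\big[1-(x_{ij}/x_{\max})^{2\epsilon}\big].
$$

The only singular region is $\eta\equiv x_{\min}/x_{\max}\to0$. There the splitting factorizes and $d\Omega_\epsilon=S(\epsilon)\,d\eta/\eta^{1+\epsilon}$, with $S(\epsilon)=b\cdot\tilde\Delta/8$. Using

$$
\int_0^\delta d\eta\,\eta^{-1-\epsilon}(1-\eta^{2\epsilon})=-\frac2\epsilon-\epsilon\ln^2\delta+\dots,
$$

and writing $S=S(0)$, we find $F-\bar F=S(\epsilon)/\epsilon^2-K+O(\epsilon)$, where

$$
K=\lim_{\delta\to0}\Big[\int_{\eta>\delta}d\Omega\,\ln\frac{\mathcal X}{x_{12}x_{13}x_{23}}-\frac S2\ln^2\delta\Big].\tag{5}
$$

Here $\mathcal X=x_{\max}^3$. The same argument applies to $R_1$, with $\mathcal X=\prod_k\max\{x_{ik},x_{jk}\}$.

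Eliminating $F$ and $\bar F$ between eqs. (2), (4) and (5) yields

$$
j_2=\tfrac18j_{\rm EEC}+\tfrac13C+Z-K,\qquad Z=\tfrac18\big[b\cdot(\tilde\Delta-\Delta)/\epsilon^2\big]_0.\tag{6}
$$

The quantity $Z$ involves only beta functions. We also need

$$
A=\lim_{\delta\to0}\Big[\int_{\eta>\delta}d\Omega+S\ln\delta\Big].
$$

It is fixed by pole cancellation: the $1/\epsilon$ coefficient of $r_{q,g}$ at $\mu=Q$ equals $3[A-S'(0)]$.

**Table 1.** Inputs to eq. (6).

| | $S$ | $A$ | $C$ | $Z+\frac{17}2S\zeta_2$ |
|---|---|---|---|---|
| $q:C_F^2$ | $\frac25$ | $-2\zeta_3+\frac{43}6\zeta_2-\frac{202273}{21600}$ | $-\frac{63}2\zeta_4+\frac{523}4\zeta_3+\frac{8749}{240}\zeta_2-\frac{643578989}{3456000}$ | $\frac{247247}{13500}$ |
| $q:C_FC_A$ | $\frac{91}{600}$ | $\zeta_3-\frac{25}6\zeta_2+\frac{604991}{108000}$ | $\frac{63}4\zeta_4-\frac{605}8\zeta_3-\frac{13907}{1200}\zeta_2+\frac{3033371}{54000}$ | $\frac{261859}{45000}$ |
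| $q:C_FT_f$ | $\frac{13}{600}$ | $\frac{791}{36000}$ | $\frac{133}{400}\zeta_2+\frac{807139}{72000}$ | $\frac{12337}{16875}$ |
| $g:C_A^2$ | $\frac{49}{100}$ | $-\zeta_3+\frac{97}{30}\zeta_2-\frac{223907}{54000}$ | $-\frac{63}4\zeta_4+\frac{599}{10}\zeta_3+\frac{1529}{60}\zeta_2-\frac{586983893}{4320000}$ | $\frac{55927}{2500}$ |
| $g:C_AT_f$ | $\frac7{100}$ | $-\frac7{15}\zeta_2+\frac{11011}{13500}$ | $-\frac{221}{20}\zeta_3-\frac{407}{120}\zeta_2+\frac{147158639}{4320000}$ | $\frac{15491}{5625}$ |
| $g:C_FT_f$ | $\frac3{40}$ | $-\frac{21}{800}$ | $\frac32\zeta_3+\frac{183}{80}\zeta_2-\frac{6544117}{576000}$ | $\frac{14021}{6000}$ |

#### 2.3.2 Linearizing the largest angle

For each apex $k$ of the triangle, define

$$
\Lambda_k=\tfrac14\big|z_i-z_k-e^{i\varphi}(z_j-z_k)\big|^2,\qquad t=4\sin^2\tfrac\varphi2 .
$$

Let $\langle\cdot\rangle$ be the average over $|\varphi|<\varphi_0$. The key identity is

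$$
\ln\mathcal X=\Big\langle\sum_k\ln\Lambda_k-\ln t\Big\rangle,\qquad
\varphi_0=\begin{cases}\pi/3&\text{for }L,\\ \pi&\text{for }R_1.\end{cases}\tag{7}
$$

For $R_1$ this is Jensen's formula.

For $L$, set $(z_k,z_j,z_i)=(0,1,z)$. The function $3\ln x_{\max}$ is harmonic except where the two longest sides are equal. One such locus is the arc $z=e^{i\varphi}$, $|\varphi|<\pi/3$, across which the normal derivative jumps by 6. The Laplacian of $\langle\ln\Lambda_k\rangle$ is supported on the same arc, with density $4\pi/(2\pi/3)=6$. The other two arcs follow by permutation. The difference of the two sides of eq. (7) is thus harmonic on the sphere of shapes, and hence constant. It vanishes when two points coincide, which proves the identity.

It follows that $K=\langle\Psi(t)\rangle$ for both projections, with one common function

$$
\Psi(t)=\lim_{\delta\to0}\Big[\int_{\eta>\delta}d\Omega\Big(\sum_k\ln\frac{\Lambda_k}{x_{ij}}-\ln t\Big)-\frac S2\ln^2\delta\Big].\tag{8}
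$$

#### 2.3.3 Nonidentical energy-weight terms

Write $x=\omega_3$, $y=1-x$ and $u=\omega_1\omega_2$. The measurement is symmetric, so particles can be relabeled term by term. The splitting functions of [12] then take the form

$$
\omega_1\omega_2\omega_3\mathcal P=xu\Big(c_E+c_T\frac{t_{12,3}^2}{s_{12}^2}\Big)+g\,\frac s{s_{12}}+d(\omega)\frac{s^2}{s_{12}s_{13}},\qquad g=g_0+\frac{f(\omega_1)}{1-\omega_2},\tag{9}
$$

where $t_{12,3}=[2(\omega_1s_{23}-\omega_2s_{13})+(\omega_1-\omega_2)s_{12}]/y$. The function $d(\omega)$ will enter only through $S$.

**Table 2.** The decomposition (9).

| | $c_E$ | $c_T$ | $g_0$ | $f(\omega)$ |
|---|---|---|---|---|
| $q:C_F^2$ | $-\frac12$ | 0 | $y^2+y^4-\frac32u-\frac32uy^2$ | $-\omega^2-\omega^4$ |
| $q:C_FC_A$ | $\frac34$ | $\frac14$ | $-\frac52y^2-y^4+8u-3uy+2uy^2-\frac{4u}y+\frac{xu^2}y$ | $\omega+\frac52\omega^2+\frac32\omega^3+\omega^4$ |
| $q:C_FT_f$ | $-\frac12$ | $-\frac12$ | $-4u+3uy-uy^2+\frac{2u}y-\frac{2xu^2}y$ | 0 |
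| $g:C_A^2$ | $\frac34$ | $\frac14$ | $-2y^2-2y^4+8u-5uy+7uy^2-\frac{4u}y+\frac{4xu^2}y$ | $\omega(1+\omega+\omega^2)^2$ |
| $g:C_AT_f$ | $-\frac12$ | $-\frac12$ | $y^2+4y^4-4u+2uy-12uy^2+\frac{2u}y-\frac{8xu^2}y$ | $-\omega^2-3\omega^3-4\omega^4-2\omega^5$ |
| $g:C_FT_f$ | $-1$ | 0 | $-3u+5uy-2uy^2$ | 0 |

The last term of eq. (9) has a shape measure proportional to $d^2z/|z|^2$. Its logarithmic potential is quadratic in $\ln|z|^2$, so it contributes only a quadratic polynomial in $\ln t$ to $\Psi$.

**Removing the angular dependence.** For the other terms, set $w=\omega_2/y$, $p=w(1-w)$ and $\chi=p/x$. Choose $(z_1,z_2,z_3)=(0,1,w+\xi)$ and let $D=\chi+|\xi|^2$. Then

$$
d\Pi=\frac{\chi\,d^2\xi}{\pi D^2},\qquad \frac s{s_{12}}=\frac D{y\chi},\qquad \frac{t_{12,3}}{s_{12}}=\frac{(1+x)(1-2w)-4x\,{\rm Re}\,\xi}y .
$$

With $w$-derivatives taken at fixed $\chi$ and $z_3$, we have

$$
\frac1D=\int_\chi^\infty\frac{d\chi'}{D(\chi')^2},\qquad \frac{{\rm Re}\,\xi}{D^2}=\frac12\partial_w\frac1D,\qquad \frac{({\rm Re}\,\xi)^2}{D^2}=\frac1{2D}-\frac14\partial_w^2\ln D .
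$$

Integrating by parts in $\chi$ and $w$ replaces $d\Omega$ by $W(\omega)\,d^2\omega\,d\Pi$, where $W$ is independent of the angles. The three structures give

$$
\begin{aligned}
&W_E=xu,\qquad W_g=\frac1x\int_0^1d\tau\,g(\tau\omega_1,\tau\omega_2),\\
&W_T=u\Big(\frac2{3x^2}-2+x\Big)-u^2\Big(\frac4{x^2}+\frac{28}{3x}+\frac4{3y^2}+\frac{16}{3y}\Big).
\end{aligned}\tag{10}
$$

For $\sum_ic_i=0$, the invariance of $d\Pi$ gives

$$
\int d\Pi\,\ln\frac{|\sum_ic_iz_i|^2}{s}=\ln\sum_i\frac{|c_i|^2}{\omega_i}-1 .
$$

The angular integral is therefore

$$
\int d\Pi\,\ln\frac{\Lambda_k}{x_{ij}}=\ln(1+tX_k),\qquad X_k=\frac{\omega_i\omega_j}{\omega_k(\omega_i+\omega_j)}.\tag{11}
$$

**Mellin transform.** Define $B(\sigma)=\Gamma(1+\sigma)^2/\Gamma(1+2\sigma)$ and

$$
\sum_k\int d^2\omega\,W X_k^\sigma=\frac{\pi\sigma}{\sin\pi\sigma}B(\sigma)\mathcal R(\sigma),\qquad
\mathcal L[f]=\int_{{\rm Re}\,\sigma=3/4}\frac{d\sigma}{2\pi i}\frac{\pi^2f(\sigma)}{\sin^2\pi\sigma}.
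$$

Each term in the sum is continued analytically from its own strip of convergence. By eq. (11),

$$
t\Psi'(t)=\int d^2\omega\,W\Big[\sum_k\frac{tX_k}{1+tX_k}-1\Big].
$$

Insert the Mellin representation of each fraction, grouping the $-1$ with $k=3$, and move all contours to ${\rm Re}\,\sigma=3/4$. The result is that $\Psi-\mathcal L[t^\sigma B\mathcal R]$ is a quadratic polynomial in $\ln t$.

The double pole of $W_T$ requires one correction. At large $\chi$, $W_T\,d^2\omega\to\frac13(p^2)''\,d\chi\,dw$, and the $w$ integral must be done first at fixed $\chi$. The Mellin transform instead holds $X_1\simeq w/\chi$ fixed. The two prescriptions differ by

$$
-\frac t3\int_0^1dw\,(p^2)''\,w\ln w=-\frac t{36}.
$$

Apex 2 gives the same difference.

**Fixing the polynomial.** The $\mathcal L$ term vanishes as $t\to0$, so this limit determines the polynomial. For $t\ll\eta$, the integrand of eq. (8) is $-\ln t$. For $\eta,t\ll1$ it is

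$$
\ln\big|\sqrt\eta\,e^{i\phi}+i\sqrt t\big|^2-\ln(\eta t),
$$

where $\phi$ is the azimuth of the close pair. The measure there is $(S+\frac{c_T}{45}\cos2\phi)\frac{d\eta}\eta\frac{d\phi}{2\pi}$. Integrating gives

$$
\Psi(t)=\frac S2\ln^2t-A\ln t+\psi(t),\qquad \psi(t)=c_T\Big(\frac1{45}-\frac t{18}\Big)+\mathcal L[t^\sigma B\mathcal R].
$$

With $\ell_1=\langle\ln t\rangle$ and $\ell_2=\frac12\langle\ln^2t\rangle$, eq. (6) becomes

$$
\boxed{\,j_2=\tfrac18j_{\rm EEC}+\tfrac13C+Z-S\ell_2+A\ell_1-\langle\psi\rangle\,}\tag{12}
$$

Appendix A evaluates $\langle\psi\rangle$ for each term in Table 2, and Appendix B evaluates the constants that remain.

### 2.4 Results for the two-loop jet constants

We use the Clausen functions ${\rm Cl}_n$ and the log-sine integrals

$$
{\rm Ls}_n^{(k)}(\theta)=-\int_0^\theta\varphi^k\ln^{n-k-1}\big(2\sin\tfrac\varphi2\big)\,d\varphi,\qquad {\rm Ls}_n={\rm Ls}_n^{(0)}.
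$$

The $L$ projection involves the constants

$$
\begin{aligned}
\kappa&={\rm Cl}_2(\tfrac\pi3)=1.01494161,\\
\nu&=\tfrac{8\pi^2}9+\tfrac3\pi\big[3\,{\rm Ls}_3(\tfrac{2\pi}3)-2\kappa\ln3\big]=0.49913091,\\
\tilde\nu&=\tfrac6\pi\int_0^{\pi/3}d\varphi\,\tan\tfrac\varphi2\,{\rm Cl}_2(\varphi)\ln t=-0.3868230,\\
\mathcal W_4&=\tfrac23\zeta_3-\tfrac{8\pi}3\kappa+\tfrac{12}\pi{\rm Cl}_4(\tfrac\pi3)-\tilde\nu=-3.8162832,\\
\mathcal W_5&=\tfrac{629}{216}\zeta_4+\tfrac5{2\pi}{\rm Ls}_5^{(2)}(\tfrac\pi3)=3.0899328 .
\end{aligned}\tag{13}
$$

**Table 3.** The two-loop E3C jet constants. For the $L$ projection, each color coefficient is the sum of the first ten entries in its column, each multiplied by the constant on the left.

| | $q:C_F^2$ | $q:C_FC_A$ | $q:C_FT_f$ | $g:C_A^2$ | $g:C_AT_f$ | $g:C_FT_f$ |
|---|---|---|---|---|---|---|
| 1 | $\frac{5599693}{384000}$ | $-\frac{3315511}{172800}$ | $\frac{63959}{11520}$ | $-\frac{11348981}{864000}$ | $\frac{360084973}{12960000}$ | $-\frac{2877199}{576000}$ |
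| $\zeta_2$ | $-\frac{1788593}{51840}$ | $\frac{94593223}{4147200}$ | $-\frac{2817211}{691200}$ | $-\frac{2715787}{207360}$ | $-\frac{297139}{207360}$ | $\frac{319}{480}$ |
| $\zeta_3$ | $-\frac{97}6$ | $\frac{235}{24}$ | 0 | $-\frac{383}{60}$ | $-\frac{89}{60}$ | $\frac32$ |
| $\zeta_4$ | $\frac{17}2$ | $-\frac{17}4$ | 0 | $\frac{17}4$ | 0 | 0 |
| $\pi/\sqrt3$ | $\frac{5479}{48}$ | $-\frac{92551}{1200}$ | $\frac{399}{25}$ | $\frac{298741}{6000}$ | $-\frac{28741}{3000}$ | 0 |
| $\sqrt3/\pi$ | $\frac{7793}{1200}$ | $-\frac{537703}{92160}$ | $\frac{670553}{230400}$ | $\frac{1598813}{576000}$ | $-\frac{742861}{576000}$ | $-\frac{613}{19200}$ |
| $\kappa/\pi$ | $-\frac{275893}{800}$ | $\frac{26394397}{115200}$ | $-\frac{492911}{11520}$ | $-\frac{21889033}{144000}$ | $\frac{4259351}{144000}$ | $\frac{91}{600}$ |
| $\nu$ | $-\frac{137783}{3840}$ | $\frac{7661177}{307200}$ | $-\frac{1007887}{153600}$ | $-\frac{1212361}{76800}$ | $\frac{237887}{76800}$ | $\frac9{320}$ |
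| $\mathcal W_4$ | $\frac{43}{12}$ | $-\frac{25}{12}$ | 0 | $\frac{97}{60}$ | $-\frac7{30}$ | 0 |
| $\mathcal W_5$ | 2 | $-1$ | 0 | 1 | 0 | 0 |
| $\zeta_2$ for $R_1$ | $-\frac{1536829}{34560}$ | $\frac{81272003}{2764800}$ | $-\frac{2149511}{460800}$ | $-\frac{11974579}{691200}$ | $-\frac{308827}{691200}$ | $\frac{251}{320}$ |

The gluon constant also contains the pure contact term $T_f^2\big(\frac{586}{375}-\frac25\zeta_2\big)$, for both projections.

The $R_1$ constants follow from Table 3 by four changes:

1. Drop the rows $\sqrt3/\pi$, $\kappa/\pi$ and $\nu$.
2. Halve the row $\pi/\sqrt3$.
3. Use the last row for $\zeta_2$.
4. Set $\mathcal W_4=\frac{31}6\zeta_3-\frac{4\pi}3\kappa-6\zeta_2\ln2$ and $\mathcal W_5=\frac73\zeta_4$.

Evaluating these formulas by hand gives

| | $q:C_F^2$ | $q:C_FC_A$ | $q:C_FT_f$ | $g:C_A^2$ | $g:C_AT_f$ | $g:C_FT_f$ |
|---|---|---|---|---|---|---|
| $L$, Table 3 | 21.39428 | −26.27643 | 12.30201 | −5.97991 | 17.54874 | −2.05342 |
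| $L$, ref. [4] | 21.3943 | −26.2764 | 12.3020 | −5.97991 | 17.5487 | −2.05342 |
| $R_1$ | 22.27780 | −25.96378 | 12.35293 | −4.91823 | 17.71702 | −1.90181 |

No numerical result of [4] enters the derivation. The agreement in all six structures is therefore an independent check. It also tests the coefficients used for $R_1$, because both projections share the function $\Psi$. As a further check, the quark and gluon sums of Table 2 coincide for $C_F=C_A=2T_f$, as $\mathcal N=1$ supersymmetry requires.

The exact result also settles a small inconsistency. Appendix D of the July 2023 version of [4] quotes $[F]_0=10.483(2)$, $33.188(4)$ and $3.757(1)$ for $q:C_FC_A$, $g:C_A^2$ and $g:C_FT_f$. These do not reproduce the final constants of that paper. We find $10.4724$, $33.0210$ and $3.7420$, which confirms the final constants.

## 3 NNLL resummation for the $R_1$ projection

The two projections share the hard function, the evolution and the one-loop jet function. Their jet functions first differ by $a^2\,\delta\vec j$, where $\delta\vec j=\vec j_2^{\,R_1}-\vec j_2^{\,L}$:

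$$
\begin{aligned}
\delta j^q&=0.88352\,C_F^2+0.31265\,C_FC_A+0.05092\,C_FT_f,\\
\delta j^g&=1.06168\,C_A^2+0.16828\,C_AT_f+0.15162\,C_FT_f .
\end{aligned}
$$

Both are positive, as they must be, because the $R_1$ distance never exceeds the largest angle.

The RG equation is linear, and at NNLL a two-loop boundary term needs only LL evolution. For $e^+e^-$ annihilation we therefore obtain

$$
\Sigma^{R_1}_{\rm NNLL}=\Sigma^L_{\rm NNLL}+a^2(\mu_J)\;\delta\vec j\cdot\Big[\frac{a(\mu_J)}{a(Q)}\Big]^{-\gamma^{(0)}(3)/\beta_0}\binom20,\qquad \mu_J^2=x_LQ^2,\tag{14}
$$

with $\Sigma^L_{\rm NNLL}$ given in [4]. For another process, the column vector is replaced by its Born hard moments.

Expanding eq. (14) gives the first leading-power difference between the two spectra:

$$
x_L\frac d{dx_L}\big(\Sigma^{R_1}-\Sigma^L\big)=a^3\Big[\Big(\frac{157}{15}C_F-4\beta_0\Big)\delta j^q-\frac{22}{15}C_F\,\delta j^g\Big]+O(a^4).
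$$

For three colors and five flavors this is $-72.1\,a^3$.

## 4 Conclusion

We have obtained exact two-loop jet constants for the E3C in full QCD, taking the EEC constants of [3] and the contact terms of [4] as input. For the largest-angle projection this replaces the numerical shape integral in the NNLL prediction, without changing its logarithmic order. For the $R_1$ projection it supplies the missing ingredient for NNLL accuracy.

All constants are zeta, Clausen or log-sine values, apart from the one-dimensional integral $\tilde\nu$, which we have not reduced further. The identity (7) does not depend on the energy weight, so it also applies to the three-particle terms of the largest-angle correlators with $N>3$. We leave their evaluation to future work.

## A Mellin integrals

### Transforms

Let $(z)_n=\Gamma(z+n)/\Gamma(z)$. For $W=\omega_k^{n_0}\omega_i^{n_1}\omega_j^{n_2}$, the transform with apex $k$ is a product of two beta functions. Its contribution to $\mathcal R$ is

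$$
R(n_0;n_1,n_2)=\frac{(1-\sigma)_{n_0}(1+\sigma)_{n_1}(1+\sigma)_{n_2}(1+\sigma)_{n_1+n_2+1}}{(n_0+n_1+n_2+2)!\,(1+2\sigma)_{n_1+n_2+1}}.
$$

We write $[n_0,n_1,n_2]$ for the sum over the three apexes. Two kinds of term in eq. (10) are not monomials.

**Terms $W=u^j/y^q$, with $q=1,2$.** Apex 3 gives

$$
\frac{(1+\sigma)_{2j-q+1}(1+\sigma)_j^2}{(2j-q+2)!\,(1+2\sigma)_{2j+1}}.
$$

Each other apex gives $\sum_{n\ge0}(n+1)^{q-1}R(j;j,n)$. We extend this sum to $n\ge-2j-2$, subtract the added terms, and use Gauss's theorem:

$$
\sum_{n\ge-2j-2}R(j;j,n)=\frac{(-1)^j(2j)!}{B\,(\sigma-2j-1)_{2j+2}}.
$$

Inserting a factor $n+2j+2$ multiplies the right side by $(\sigma-j)(\sigma-2j-1)/2j$.

**Terms $g=\omega_1^n/(1-\omega_2)$.** Here $W=\sum_{k>n}\omega_1^n\omega_2^{k-n-1}/(k\omega_3)$. Let $H_\sigma$ be the harmonic number and

$$
U(a,b;c)=\sum_{k\ge1}\frac{(a)_k(b)_k}{k\,k!\,(c)_k}.
$$

Then

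$$
\begin{aligned}
\mathcal R_n={}&R(-1;n,-n-1)\,U(1+\sigma,\sigma-n;1+2\sigma)+R(n;-1,-n-1)\,U(\sigma-n,\sigma-n;2\sigma-n)\\
&-R(-n-1;n,-1)\,H_{\sigma+n}-\sum_{k=1}^n\frac{[n,k-n-1,-1]}k .
\end{aligned}
$$

Raising $b$ by one adds $({}_2F_1(a,b;c;1)-1)/b$ to $U$. Lowering $c$ by one adds the same numerator divided by $c-1$. With $v(\sigma)=U(\sigma,\sigma;2\sigma)=\frac12\zeta_2\sigma+O(\sigma^3)$, these relations give

$$
\begin{aligned}
U(1+\sigma,\sigma-n;1+2\sigma)&=v+\frac{B^{-1}-1}{2\sigma}+\sum_{j=1}^n\frac1{\sigma-j}\Big[1-\frac{(j-1)!\,\sigma}{B\,(1+\sigma)_j}\Big],\\
U(\sigma-n,\sigma-n;2\sigma-n)&=v+\sum_{j=1}^n\Big[\frac2{\sigma-j}-\frac1{2\sigma-j}-\frac{(j-1)!\,\sigma}{B\,(\sigma-j)(2\sigma-j)_j}\Big].
\end{aligned}
$$

### Reduction

Averaging over $\varphi$ replaces $t^\sigma$ by $m(\sigma)=\langle t^\sigma\rangle$. Set $M=Bm$ and $c=2\sin\varphi_0/\varphi_0$, so that $\langle t\rangle=2-c$. These functions satisfy

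$$
B(\sigma-1)=\Big(4-\frac2\sigma\Big)B,\qquad M(\sigma-1)=M+\frac{cB}\sigma,\qquad v(\sigma+1)=v+\frac{3(B^{-1}-1)}{2\sigma}+\frac1{2\sigma+1}.
$$

The second relation is the average of $\partial_\varphi(t^{\sigma-1}\sin\varphi)$. Shifting the contour gives

$$
\mathcal L[f(\sigma)-f(\sigma-1)]=\mathop{\rm Res}_{\sigma=0}\frac{\pi^2f(\sigma)}{\sin^2\pi\sigma}.\tag{15}
$$

Applying eq. (15) to a power of $\sigma$ or a pole, multiplied by $B$, $M$, $m$, $Bv$, $Mv$, $BH_\sigma$ or $MH_\sigma$, lowers the power or moves the pole by one unit. The basic constants are $\ell_1$, $c$ and

$$
\nu=\mathcal L\Big[\frac M\sigma\Big],\quad \vartheta=\ell_2+\frac\nu2,\quad Y=\mathcal L\Big[\frac m\sigma\Big]-\nu-\zeta_2,\quad \rho=3\Big\langle\frac{\ln t}{t-1}\Big\rangle .
$$

The poles of $\mathcal R$ at positive integers cancel between terms. They therefore combine into

$$
V_n=\mathcal L\Big[M\,\frac{v-v(n)}{\sigma-n}\Big],\qquad \lambda(q)=\mathcal L\Big[\frac{m-\beta(q)M}{\sigma-q}\Big],\qquad \beta=1/B,
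$$

and into $\lambda'(q)$ for double poles. With the auxiliary function $G(q)=c\,\mathcal L[(\beta(q)B-1)/(\sigma-q)]$, eq. (15) gives

$$
\begin{aligned}
G(q+1)&=G(q)+\frac{2\ell_1\beta(q)}{q+1}+c\,\frac{\beta(q)-1}{q^2},\\
(q+1)\lambda(q+1)&=(4q+2)\Big[\lambda(q)-\big(\beta(q)-1\big)\frac{1+q\ell_1}{q^2}\Big]+\rho+G(q+1)+\ell_1\big[\beta(q+1)-1\big].
\end{aligned}
$$

The initial values are $\lambda(0)=Y+\zeta_2$, $\lambda'(0)=\mathcal L[(m-M)/\sigma^2]$, $G(0)=-\ell_1-c\zeta_2$ and $G'(0)=-\frac23c\zeta_3$.

The other integrals are listed in Table 4. We omit terms proportional to $c\zeta_2$ and $c\zeta_3$, which cancel in every row of Table 5.

**Table 4.** Auxiliary integrals.

| | 1 | $\ell_1$ | $c$ | $\vartheta$ | $\nu$ | $\zeta_2$ | $Y$ | $\rho$ |
|---|---|---|---|---|---|---|---|---|
| $\mathcal L[M]$ | 1 | 1/3 | | | | | | |
| $\mathcal L[\sigma M]$ | 1/2 | | −1/6 | | | | | |
| $\mathcal L[\sigma^2M]$ | 1/6 | −4/27 | −11/54 | | | | | |
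| $\mathcal L[\sigma^3M]$ | | −8/27 | −35/108 | | | | | |
| $\mathcal L[\frac M{2\sigma+1}]$ | −2 | 1 | | 1 | | | | |
| $\mathcal L[\frac M{2\sigma+3}]$ | −20/9 | 13/3 | 4 | 1 | | | | |
| $\mathcal L[\frac M{2\sigma+5}]$ | −518/225 | 203/15 | 400/27 | 1 | | | | |
| $\mathcal L[\frac M{\sigma+1}]$ | −1 | 1 | | | 1 | | | |
| $\mathcal L[\frac M{\sigma+2}]$ | −5/4 | 9/2 | 1 | | 1 | | | |
| $\mathcal L[\frac{MH_\sigma}{2\sigma+3}-\frac{MH_\sigma}{2\sigma+1}]$ | −4 | 8 | 8 | 2 | −4 | 10/3 | | |
| $\mathcal L[\frac{MH_\sigma}{2\sigma+5}-\frac{MH_\sigma}{2\sigma+1}]$ | −148/27 | 296/9 | 3176/81 | 8/3 | −40/3 | 188/15 | | |
| $V_2-V_1$ | −5/2 | 5/2 | 5/12 | 1/12 | | 1/8 | 21/8 | 3/2 |
| $V_3-V_2$ | −187/48 | 601/120 | 67/96 | 1/20 | | 1/40 | 177/40 | 21/8 |
| $V_4-V_3$ | −2401/270 | 7253/630 | 89941/60480 | 1/40 | | 19/1680 | 5581/560 | 6 |
| $V_5-V_4$ | −322673/13440 | 33863/1120 | 241393/62208 | 17/1260 | | 1/140 | 918/35 | 507/32 |

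With the same omission,

$$
V_1-V_0=\tfrac32\lambda'(0)-2\zeta_2\ell_1+3\zeta_3-\tfrac12\vartheta+\tfrac94Y-\tfrac34\zeta_2 .
$$

The higher-weight integrals occur in only two combinations. With $\Xi=\mathcal L\big[MH_\sigma/(\sigma(2\sigma+1))\big]$, they are

$$
\mathcal C_4=-\lambda'(0)-\Xi-2\zeta_2\ell_1,\qquad \mathcal C_5=\mathcal L\Big[\frac{M(v+H_\sigma)}{\sigma^2}-\frac{m-M}{2\sigma^3}\Big].
$$

Partial fractions now give Table 5. For example, the $c_E$ term has

$$
40\,[1,1,1]=-\frac{\sigma^3}8-\frac{\sigma^2}2-\frac{5\sigma}{32}+\frac{11}{16}+\frac{45}{128(2\sigma+1)}-\frac{15}{128(2\sigma+3)},
$$

and the $n=1$ term is

$$
\mathcal L[M\mathcal R_1]=-\mathcal C_5+\Xi-4(V_1-V_0)+\lambda'(0)+3\lambda'(1)+4\lambda(0)-4\lambda(1)+2\nu-2\mathcal L\Big[\frac M{2\sigma+1}\Big].
$$

**Table 5.** $\langle\psi\rangle$ for each term of Table 2, valid for both projections. Row $n$ refers to $g=\omega_1^n/(1-\omega_2)$, and $(-1)^n(\mathcal C_5+H_n\mathcal C_4)$ must be added to it.

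| | 1 | $\ell_1$ | $c$ | $\vartheta$ | $\nu$ | $\zeta_2$ | $Y$ | $\rho$ |
|---|---|---|---|---|---|---|---|---|
| $c_E$ | 1/480 | 53/11520 | −173/23040 | 3/512 | | | | |
| $c_T$ | 5718017/324000 | −134893/7200 | −53041/21600 | 577/2880 | 1/45 | 4/5 | −84/5 | −261/25 |
| $y^2$ | −1/4 | −2/9 | | −1/12 | 1/3 | | | |
| $y^4$ | 19/3600 | −56261/172800 | −1819/345600 | −497/2560 | 1/5 | | | |
| $u$ | 2/81 | −37/432 | 1/288 | −17/288 | 1/18 | | | |
| $uy$ | 103/3456 | −571/6912 | 49/13824 | −89/1536 | 1/24 | | | |
| $uy^2$ | 719/21600 | −13801/172800 | 721/345600 | −431/7680 | 1/30 | | | |
| $u/y$ | 911/432 | −65/24 | −47/144 | 1/24 | 1/12 | 1/3 | −7/3 | −3/2 |
| $xu^2/y$ | −11769593/2160000 | 2426219/432000 | 33341/43200 | −463/19200 | 1/600 | −1/10 | 51/10 | 621/200 |
| $n=1$ | 4 | −16 | | | 2 | 7 | −7 | −7 |
| $n=2$ | −55/8 | 91/4 | 1/8 | 5/8 | −2 | −19/2 | 9 | 75/8 |
| $n=3$ | 9269/648 | −3811/108 | −271/216 | −31/24 | 43/18 | 449/36 | −631/36 | −365/24 |
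| $n=4$ | −201911/10368 | 33631/768 | 28061/13824 | 3029/1536 | −20/9 | −1075/72 | 425/18 | 3679/192 |
| $n=5$ | 270025847/6480000 | −240478753/3456000 | −36491487/6912000 | −79403/30720 | 1997/900 | 1559/90 | −82229/1800 | −784931/24000 |

Inserting Tables 1, 2 and 5 into eq. (12) gives Table 3, with

$$
\mathcal W_4=\mathcal C_4+2\zeta_2(\ell_1-1),\qquad \mathcal W_5=\mathcal C_5-\zeta_3\ell_1 .
$$

## B Evaluation of the constants

In this appendix, averages run over $0<\varphi<\varphi_0$.

**Integrals containing $B$.** Apply eq. (15) to $t^{\sigma}B(\sigma)f(\sigma+1)/(2\sigma+1)$ and act with $2t\partial_t+1$. This gives

$$
\partial_\varphi\Big\{\cot\tfrac\varphi2\;\mathcal L\big[t^\sigma Bf/\sigma\big]\Big\}=\mathcal L\big[t^\sigma B\,\big(f(\sigma+1)-f(\sigma)\big)\big]-f(1)\ln t-f'(1).
$$

The expression in braces vanishes at $\varphi=0$. For $f=1$ we obtain

$$
\mathcal L\Big[\frac{t^\sigma B}\sigma\Big]=2\tan\tfrac\varphi2\,{\rm Cl}_2,\qquad
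\mathcal L\Big[\frac{t^\sigma B}{\sigma^2}\Big]=2(\zeta_3-{\rm Cl}_3),\qquad
\mathcal L\Big[\frac{t^\sigma B}{2\sigma+1}\Big]=\frac{2\,{\rm Cl}_2}{\sin\varphi}+\ln t-2 .
$$

Their averages give $\nu$ and $\mathcal L[M/(2\sigma+1)]$.

Next take $f=H_\sigma$ and $f=v$, and use $\mathcal L[t^\sigma/\sigma]=\zeta_2-{\rm Li}_2(1-t)$. With $\tilde\nu=\langle2\tan\frac\varphi2\,{\rm Cl}_2\ln t\rangle$, we find

$$
\begin{aligned}
\mathcal C_4&=-\mathcal L[m/\sigma^2]-\tilde\nu-\zeta_2\ell_1+2\zeta_2,\qquad
\mathcal C_5=\tfrac32\mathcal L[M/\sigma^3]-\tfrac12\mathcal L[m/\sigma^3]+\mathcal D,\\
\mathcal D&=\tfrac12\Big\langle(\varphi_0-\varphi)^2\big[\cot\tfrac\varphi2\,{\rm Cl}_2-\tfrac32{\rm Li}_2(1-t)-\tfrac32\zeta_2\big]\Big\rangle .
\end{aligned}
$$

**Integrals containing $1-t$.** Replace $t$ by $\tau=t(\varphi)/t(\alpha)$, and set $\alpha=\pi/3$ at the end. Integrate over $0<\varphi<\alpha$ for $L$ and over $0<\varphi<\pi$ for $R_1$. For a polynomial $f(\varphi)$, define

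$$
N_f=2\sin\alpha\int\frac{f\ln\tau\,d\varphi}{t-t(\alpha)},\qquad
Q_f=\int f\,\big[{\rm Li}_2(1-\tau)+\tfrac12\ln^2\tau\big]d\varphi .
$$

Differentiating in $\alpha$ and integrating once by parts gives

$$
N_f'=-\int f'\,d\,{\rm Li}_2(1-\tau)-\int f\,d\varphi,\qquad Q_f'=N_f .
$$

At $\alpha=0$, $(N_f,Q_f)$ equals $(\frac{\pi^2}2f(0),0)$ for $L$ and $(\pi^2f(0),-\zeta_2\int f)$ for $R_1$. This determines $\rho$, $\mathcal L[m/\sigma]$ and the dilogarithmic part of $\mathcal D$.

Finally, let $I_k=\int\mathcal L[\tau^\sigma/\sigma^k]\,d\varphi$ with the contour moved to the left of $\sigma=0$. Then $I_0=\tan\frac\alpha2\,N_1$, $I_k(0)=0$, and

$$
I_k'=-\cot\tfrac\alpha2\;I_{k-1}.
$$

For $L$, the integrand at $\tau=1$ must be added to the right side.

**Log-sine values.** The remaining integrals are standard [11,13]. At $\pi/3$ we use

$$
{\rm Ls}_3=-\frac{7\pi^3}{108},\quad {\rm Ls}_4=\frac\pi2\zeta_3+\frac92{\rm Cl}_4,\quad {\rm Ls}_4^{(1)}=-\frac{17\pi^4}{6480},\quad {\rm Ls}_5^{(2)}=\frac23{\rm Ls}_5+\frac{253}{54}\pi\zeta_4 .
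$$

For $\varphi_0=\pi$, the averages of $\ln^2t$, $\ln^3t$, $\ln^4t$ and $(\pi-\varphi)^2\ln^2t$ are $2\zeta_2$, $-12\zeta_3$, $114\zeta_4$ and $22\zeta_4$. We also need

$$
\int_0^{\pi/3}{\rm Cl}_2^2\,d\varphi=\frac{133}{240}\Big(\frac\pi3\Big)^5+\frac16{\rm Ls}_5^{(2)}\Big(\frac\pi3\Big).
$$

This follows by evaluating ${\rm Im}\int_0^{e^{-i\pi/3}}{\rm Li}_2(z)^2\,dz/z$ along two paths: $z=1-e^{i\varphi}$, and the real axis followed by the unit circle.

With $\varsigma=-\frac{12}\pi{\rm Ls}_5^{(2)}(\frac\pi3)$, the results are:

| | $\varphi_0=\pi/3$ | $\varphi_0=\pi$ |
|---|---|---|
| $\ell_1,\ \ell_2$ | $-6\kappa/\pi,\ \ \frac73\zeta_2$ | $0,\ \ \zeta_2$ |
| $c,\ \rho$ | $3\sqrt3/\pi,\ \ 4\pi/\sqrt3$ | $0,\ \ 2\pi/\sqrt3$ |
| $\nu,\ \tilde\nu$ | eq. (13) | $\zeta_2,\ \ 6\zeta_2\ln2-\frac92\zeta_3$ |
| $\mathcal L[m/\sigma]$ | $\frac49\zeta_2$ | $\frac43\zeta_2$ |
| $\mathcal L[m/\sigma^2]$ | $\frac{5\pi}3\kappa-\frac23\zeta_3-\frac{12}\pi{\rm Cl}_4(\frac\pi3)$ | $\frac{4\pi}3\kappa-\frac23\zeta_3$ |
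| $\mathcal L[m/\sigma^3]$ | $\frac{97}{18}\zeta_4-\frac{12}\pi\zeta_3\kappa+\frac12\varsigma$ | $\frac{41}9\zeta_4$ |
| $\mathcal L[M/\sigma^3]$ | $\frac{133}{36}\zeta_4-\frac8\pi\zeta_3\kappa-\frac14\varsigma$ | $3\zeta_4$ |
| $\mathcal D$ | $\frac7{108}\zeta_4+\frac5{12}\varsigma$ | $\frac19\zeta_4$ |

The values of $\tilde\nu$ follow from

$$
\Xi=\mathcal L[M/\sigma^2]+\tilde\nu-\zeta_2\ell_1-2\zeta_2
$$

and the residue series $\mathcal L[f]=-\sum_{n\ge1}f'(n)$. For $\varphi_0=\pi$ one has $M=1$, and the series is an Euler sum. For $\varphi_0=\pi/3$ one has $M(\sigma)=c\sum_{k\ge1}B(\sigma+k)/(\sigma+k)$, and the series converges like $4^{-n}$.
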